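\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Boundary concentration at critical exponential growth]{A short proof of boundary concentration for a Neumann problem of critical exponential growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Lu and Zhang showed that, for small $d>0$, a positive ground state of
\[
-d\Delta u+u=u(e^{u^2}-1)\ \mbox{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=0\ \mbox{ on }\partial\Omega,
\]
in a smooth bounded planar domain has a single local maximum point, which lies on $\partial\Omega$. We give a short proof. The critical growth is handled by one pointwise inequality and the mean value property, with no use of the sharp Trudinger--Moser inequality or of concentration compactness. One energy comparison then shows that the even extension of the solution to the double of $\Omega$ has a single local maximum point, and symmetry puts this point on $\partial\Omega$. The existence of ground states and their limiting shape follow from the same lemmas.
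\end{abstract}

\maketitle
{\small {\bf Keywords:} Neumann problem; Critical exponential growth; Ground states; Boundary spike; Double of a domain.}

\section{Introduction}

The aim of this paper is to locate, by elementary means, the peak of a ground state of a Neumann problem with critical exponential growth. We begin with the earlier work on which the argument builds.

For the equation $-d\Delta u+u=u^p$ with the Neumann condition and subcritical $p$, Lin, Ni and Takagi \cite{LNT} constructed least energy solutions. Ni and Takagi \cite{NT} proved that for small $d$ these have one local maximum point, situated on the boundary. Their proof has three stages: every local maximum point is within $O(\sqrt d)$ of the boundary, it is on the boundary, and it is unique. Later, del Pino and Felmer \cite{DF} gave short arguments for the location of the peak which need neither uniqueness nor nondegeneracy for the limit equation. These works concern subcritical nonlinearities.

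In a smooth bounded domain $\Omega\subset\R^2$, the critical growth is determined by Trudinger's embedding \cite{Tr}: for some $\alpha=\alpha(\Omega)>0$,
\begin{equation}\label{Tru}
\sup_{\|u\|_{W^{1,2}(\Omega)}\le1}\int_\Omega e^{\alpha u^2}dx<\infty .
\end{equation}
Equations of this growth are usually studied through the sharp form of the embedding, which goes back to Moser \cite{Mo}; see \cite{AY,FMR}. We shall not need the value of $\alpha$.

Put $f(s)=s(e^{s^2}-1)$ and $F(s)=\frac12(e^{s^2}-1-s^2)$, and consider
\begin{equation}\label{P}
\begin{cases}
-d\Delta u+u=f(u)&\mbox{in }\Omega,\\
\frac{\partial u}{\partial\nu}=0&\mbox{on }\partial\Omega.
\end{cases}
\end{equation}
Its energy functional on $W^{1,2}(\Omega)$ is
\[
J_d(u)=\frac12\|u\|_d^2-\int_\Omega F(u)\,dx,\qquad \|u\|_d^2=\int_\Omega(d|\nabla u|^2+u^2)\,dx.
\]
By \eqref{Tru} and elliptic regularity, weak solutions are smooth on $\overline\Omega$. Let $m_d$ be the infimum of $J_d$ over the nonzero solutions. A \emph{ground state} is a nonzero solution of energy $m_d$. Ground states of the limit equation
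\begin{equation}\label{L}
-\Delta w+w=f(w),\qquad w\in W^{1,2}(\R^2),
\end{equation}
are defined likewise, with $I(w)=\int_{\R^2}\big(\frac12|\nabla w|^2+\frac12w^2-F(w)\big)dz$.

The three theorems below are due to Chen, Lu and Zhang \cite[Theorems 1.1, 1.3 and 1.4]{CLZ}. The second is the main one. For the formulation of the third, see Remark \ref{rem}.

\begin{theorem}\label{T1}
Problem \eqref{P} has a ground state for every $d>0$. Up to a change of sign, each ground state is positive on $\overline\Omega$.
\end{theorem}

\begin{theorem}\label{T2}
There is $d_0=d_0(\Omega)>0$ such that, for $0<d<d_0$, every positive ground state $u_d$ of \eqref{P} has exactly one local maximum point $P_d$ in $\overline\Omega$, and $P_d\in\partial\Omega$.
\end{theorem}

\begin{theorem}\label{T3}
Let $u_d$ and $P_d$ be as above, and put $\Omega_d=(\Omega-P_d)/\sqrt d$.

(i) For every sequence $d\to0$ there are a subsequence and a positive radial ground state $w$ of \eqref{L} such that, for all $R>0$,
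\[
\|u_d(P_d+\sqrt d\,\cdot)-w\|_{C^2(\overline{\Omega_d}\cap\overline{B_R})}\to0 .
\]

(ii) There are $C,\mu>0$, depending only on $\Omega$, such that for small $d$
\[
u_d(x)\le Ce^{-\mu|x-P_d|/\sqrt d},\qquad x\in\overline\Omega .
\]
\end{theorem}

The only earlier proof of Theorem \ref{T2} known to us is that of \cite{CLZ}. It goes through the three stages of Ni and Takagi. It also uses the sharp Trudinger--Moser inequality, concentration compactness, exponential decay for \eqref{L}, and an energy expansion up to the curvature term. Two observations allow us to omit all of this.

First, $f(s)(s-1)_+\le sf(s)-2F(s)$ for $s\ge0$. Hence a positive solution satisfies $d\int_\Omega|\nabla(u-1)_+|^2\le2J_d(u)$. Below the level $\pi d$, this bounds $\max u$ once we compare the averages over two circles.

Second, we extend $u_d$ evenly to the closed surface made of two copies of $\overline\Omega$. There, boundary and interior points are treated alike. A local maximum with limit profile $w$ carries energy about $dI(w)$, while $w$ itself, used as a test function, shows that the whole surface carries no more. So there is only one local maximum point, and it is its own mirror image.

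Apart from \eqref{Tru} and textbook facts such as linear elliptic estimates and maximum principles \cite{GT}, we quote only the classical symmetry theorem of Gidas, Ni and Nirenberg, in the following special case.

\medskip
\noindent\textbf{Theorem A.} (\cite[Theorem 2]{GNN}) \textit{Let $g\in C^1([0,\infty))$ be nondecreasing, with $g(s)=O(s^3)$ as $s\to0$. If $w\in C^2(\R^2)$ is positive, tends to $0$ at infinity and solves $-\Delta w+w=g(w)$, then $w$ is radial about some point, and $w'(r)<0$ for $r>0$.}
\medskip

Several ingredients are borrowed. Rescaling at a local maximum, reflecting across the boundary, using the nondegenerate maximum of the limit, and testing with half a spike all come from \cite{NT}. Working with an arbitrary limit profile is in the spirit of \cite{DF}. The double is the classical Schottky double, and spikes on closed manifolds were studied in \cite{BP}. Truncation of a critical exponential nonlinearity was used for Schr\"odinger equations in \cite{ZO}. The two-circle estimate is a relative of the logarithmic inequalities of \cite{BG,IMM}. The threshold $\pi d$ appears in \cite{CLZ}. The separate result of \cite{CLZ} on the disk with arbitrary $d$ is not considered here.

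The plan is the following. Section 2 introduces the double, proves the uniform bound and deduces Theorem \ref{T1}. Section 3 contains the upper estimate of $m_d$ and the limit at a local maximum. Theorems \ref{T2} and \ref{T3} are proved in Section 4.

\section{A uniform bound and the proof of Theorem \ref{T1}}

Let $\Sigma$ be the closed connected surface obtained by gluing two copies of $\overline\Omega$ along $\partial\Omega$, each with its Euclidean metric. Let $\sigma$ be the involution exchanging the copies; its fixed set is $\partial\Omega$. Functions on $\overline\Omega$ are always extended to $\Sigma$ by $u\circ\sigma=u$.

We use conformal charts. Off $\partial\Omega$, take Euclidean coordinates. Near a point of $\partial\Omega$, take a holomorphic function whose imaginary part is the Dirichlet Green function of $\Omega$ with a fixed pole. It is smooth up to $\partial\Omega$, where its derivative is nonzero by Hopf's lemma. So it maps a neighborhood of the point in $\overline\Omega$ diffeomorphically onto an upper half disk with its diameter. Extend it by letting $\sigma$ correspond to complex conjugation. The metric becomes $a(y)|dy|^2$, with $a$ positive, even in $y_2$ and smooth on $\{y_2\ge0\}$, hence Lipschitz.

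Cover $\Sigma$ by relatively compact parts of finitely many such charts, then translate and dilate the coordinates. This gives $r_0,L>0$ and, for each $p\in\Sigma$, a chart $\Phi_p:B_{r_0}\to\Sigma$ with metric $a_p(y)|dy|^2$, where
\[
\Phi_p(0)=p,\qquad a_p(0)=1,\qquad \tfrac12\le a_p\le2,\qquad \operatorname{Lip}a_p\le L .
\]
For $p\in\partial\Omega$, the set $\Phi_p^{-1}(\Omega)$ is the upper half disk. For $r<r_0$, the set $U(p,r):=\Phi_p(B_r)$ lies between the metric balls of radii $r/2$ and $2r$ about $p$.

Dirichlet integrals are preserved by these charts, and the even extension of a $C^2$ function with zero normal derivative is $C^2$. Thus, if $u$ solves \eqref{P}, then $v=u\circ\Phi_p$ is a classical solution of
\begin{equation}\label{chart}
-d\Delta v=a_p\,(f(v)-v)\quad\mbox{in }B_{r_0}.
\end{equation}

Next we truncate the nonlinearity. For $n=1,2,\dots$ put
\[
f_n(s)=s(e^{q_n(s)}-1),\qquad q_n(s)=s^2-(|s|-n)_+^2,
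\]
and let $f_\infty=f$, $q_\infty(s)=s^2$. Then $f_n$ is odd and $C^1$, $f_n=f$ on $[-n,n]$, and $f_n\le f$ on $[0,\infty)$. Let $F_n(s)=\int_0^sf_n$, and let $J_{d,n}$ be the corresponding functional. Its critical points belong to $C^2(\overline\Omega)$ and satisfy \eqref{chart} with $f_n$ in place of $f$. For $s>0$,
\begin{equation}\label{log}
\frac{f_n'(s)}{f_n(s)}=\frac1s+\frac{q_n'(s)}{1-e^{-q_n(s)}}\ge\max\Big\{\frac3s,\,2\Big\},
\end{equation}
because the second summand is at least $2/s$ for $s\le1$ and at least $2$ for $s\ge1$. Integration gives
\begin{equation}\label{ineq}
4F_n(s)\le sf_n(s),\qquad 2F_n(s)\le f_n(s)\qquad(s\ge0).
\end{equation}

The quotient $f_n(s)/s$ increases strictly from $0$ to $\infty$ on $(0,\infty)$. So for $\varphi\ne0$ the function $t\mapsto J_{d,n}(t\varphi)$ has exactly one critical point $t>0$, where it takes its maximum $M_n[\varphi]>0$. In particular, if $u\neq0$ and $J_{d,n}'(u)u=0$, then
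\begin{equation}\label{neh}
M_n[u]=J_{d,n}(u)=\int_\Omega\Big(\frac12uf_n(u)-F_n(u)\Big)dx\ge\frac14\|u\|_d^2 .
\end{equation}
Write $M=M_\infty$ and $X=(W^{1,2}(\Omega)\cap L^\infty(\Omega))\setminus\{0\}$. For each $\varphi\in X$ we have $M_n[\varphi]=M[\varphi]$ when $n$ is large.

The next lemma deals with the critical growth.

\begin{lemma}\label{bound}
Let $0<\beta<\pi$, $0<d\le\bar d$ and $1\le n\le\infty$. If $u\ge0$ is a critical point of $J_{d,n}$ with $J_{d,n}(u)\le\beta d$, then $u\le K$, where $K$ depends only on $\Omega$, $\beta$ and $\bar d$.
\end{lemma}

\begin{proof}
By \eqref{ineq}, $f_n(s)(s-1)_+\le sf_n(s)-2F_n(s)$ for $s\ge0$. Testing the equation with $(u-1)_+$ and using \eqref{neh}, we get
\begin{equation}\label{key}
d\int_\Omega|\nabla(u-1)_+|^2dx\le\int_\Omega f_n(u)(u-1)_+\,dx\le2J_{d,n}(u)\le2\beta d .
\end{equation}
Let $\gamma=u(p)=\max u$; we may assume $\gamma\ge1$. On $B_2$ define
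\[
v(z)=u(\Phi_p(\rho z)),\qquad V=(v-1)_+,\qquad\mbox{where }\rho=\min\{\sqrt d,r_0/2\}.
\]
An integral over $\Sigma$ is twice the integral over $\Omega$. Hence \eqref{chart}, \eqref{key} and \eqref{neh} give, with $C=C(\Omega,\bar d)$,
\[
-\Delta v\le2f(\gamma),\qquad\int_{B_2}|\nabla V|^2dz\le4\beta,\qquad\int_{B_2}V^2dz\le C^2 .
\]

Let $\overline V(r)$ be the average of $V$ over $\partial B_r$. By the third inequality, $\overline V(R)\le C$ for some $R\in(1,2)$. By the first, $v+\frac12f(\gamma)|z|^2$ is subharmonic. So at the radius $r=f(\gamma)^{-1/2}<1$ the mean value inequality gives $\overline V(r)\ge\gamma-\frac32$. By the Cauchy--Schwarz inequality,
\[
\gamma-\frac32-C\le\overline V(r)-\overline V(R)
\le\frac1{2\pi}\int_{B_R\setminus B_r}\frac{|\nabla V|}{|z|}\,dz
\le\Big(\frac{2\beta}\pi\log\frac Rr\Big)^{1/2}.
\]
Since $(R/r)^2\le4f(\gamma)\le4\gamma e^{\gamma^2}$, we obtain
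\[
\gamma\le C+\frac32+\Big(\frac\beta\pi\Big)^{1/2}\big(\gamma^2+\log(4\gamma)\big)^{1/2}.
\]
As $\beta<\pi$, this bounds $\gamma$.
\end{proof}

The truncated problems are subcritical, and Nehari's standard argument applies to them.

\begin{lemma}\label{sub}
For $n<\infty$, the functional $J_{d,n}$ has a nonzero critical point $u_n\ge0$ at the level $c_n:=\inf_{\varphi\ne0}M_n[\varphi]$.
\end{lemma}

\begin{proof}
Put $G(u)=J_{d,n}'(u)u$ and $N=\{u\ne0:G(u)=0\}$, so that $c_n=\inf_NJ_{d,n}$. Take a minimizing sequence $\varphi_j\ge0$ in $N$. It is bounded by \eqref{neh}, so we may assume $\varphi_j\to\varphi$ weakly and almost everywhere.

We have $0\le4F_n(s)\le sf_n(s)\le s^4e^{2n|s|}$, and $e^{2n\varphi_j}$ is bounded in every $L^q$, $q<\infty$, by \eqref{Tru}. Therefore $F_n(t\varphi_j)$, for each $t>0$, and $\varphi_jf_n(\varphi_j)$ converge in $L^1$. Moreover
\[
0<\|\varphi_j\|_d^2=\int_\Omega\varphi_jf_n(\varphi_j)\,dx\le C\|\varphi_j\|_d^4 ,
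\]
so these integrals stay away from $0$, and $\varphi\ne0$. Choose $t>0$ with $u_n:=t\varphi\in N$. Then
\[
J_{d,n}(u_n)\le\liminf_j J_{d,n}(t\varphi_j)\le\lim_j J_{d,n}(\varphi_j)=c_n .
\]
Thus $u_n$ minimizes $J_{d,n}$ on $N$. By \eqref{log}, $G'(u_n)u_n\le-2\|u_n\|_d^2<0$. Hence $J_{d,n}'(u_n)=\lambda G'(u_n)$ for some $\lambda$, and testing with $u_n$ gives $\lambda=0$.
\end{proof}

\begin{proposition}\label{exist}
Suppose that $M[\varphi]<\pi d$ for some $\varphi\in X$. Then $m_d=\inf_XM>0$, a ground state exists, and every ground state is positive on $\overline\Omega$ up to sign.
\end{proposition}

\begin{proof}
For large $n$ we have $c_n\le M_n[\varphi]=M[\varphi]$, so Lemma \ref{bound} gives $u_n\le K\le n$ with $K$ independent of $n$. Hence $u_n$ solves \eqref{P} and $J_d(u_n)=c_n$. If $n$ and $n'$ are both large, then $c_n\le M_n[u_{n'}]=J_d(u_{n'})=c_{n'}$. So $c_n$ is eventually a constant $c>0$, and $c\le M[\psi]$ for every $\psi\in X$. Applying \eqref{neh} to the nonzero solutions of \eqref{P}, we conclude that
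\[
m_d\le c\le\inf_XM\le m_d .
\]
Thus $u_n$ is a ground state for large $n$.

If a ground state $u$ changed sign, then $J_d'(u_\pm)u_\pm=0$ would give $m_d=M[u_+]+M[u_-]\ge2m_d$. So we may assume $u\ge0$, and the strong maximum principle for \eqref{chart} gives $u>0$ on $\Sigma$.
\end{proof}

For small $d$, the hypothesis of Proposition \ref{exist} is checked with a Gaussian in Lemma \ref{upper}, which suffices for Theorems \ref{T2} and \ref{T3}. For arbitrary $d$ we use Moser's functions, as in \cite{FMR}.

\begin{proof}[Proof of Theorem \ref{T1}]
Fix $p\in\partial\Omega$ and $\ell>0$. Define $\varphi\in X$ by
\[
\varphi(\Phi_p(y))=\min\Big\{\ell,\Big(\log\frac{r_0}{2|y|}\Big)_+\Big\},
\]
and $\varphi=0$ outside the chart. With $c,C>0$ independent of $\ell$, we have $\|\varphi\|_d^2\le\pi d(\ell+C)$, and $\varphi=\ell$ on a set of area at least $ce^{-2\ell}$. Suppose $M[\varphi]=J_d(t\varphi)\ge\pi d$. Then $t^2\ge2/(\ell+C)$, so $t^2\ell^2\ge2\ell-2C$. Since $J_d'(t\varphi)\varphi=0$,
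\[
\pi d(\ell+C)\ge\int_\Omega\varphi^2(e^{t^2\varphi^2}-1)\,dx\ge c\,\ell^2(e^{-2C}-e^{-2\ell}).
\]
This fails for large $\ell$, so Proposition \ref{exist} applies.
\end{proof}

\section{Two auxiliary lemmas}

From now on $u_d$ is any positive ground state. Put $H(s)=\frac12sf(s)-F(s)\ge0$. By \eqref{neh},
\begin{equation}\label{total}
\int_\Sigma H(u_d)=2m_d .
\end{equation}

\begin{lemma}\label{upper}
For every nonzero radial $w\in W^{1,2}(\R^2)\cap L^\infty(\R^2)$,
\begin{equation}\label{up}
\limsup_{d\to0}\frac{2m_d}d\le\max_{t\ge0}I(tw).
\end{equation}
Moreover, $\|u_d\|_d^2\le4\pi d$ and $u_d\le K(\Omega)$ for all small $d$.
\end{lemma}

\begin{proof}
Fix $p\in\partial\Omega$ and a radial $\chi\in C_c^\infty(B_{r_0})$ with $0\le\chi\le1=\chi(0)$. Put $w_d(z)=\chi(\sqrt dz)w(z)$. Define $\varphi_d$ by $\varphi_d(\Phi_p(\sqrt dz))=w_d(z)$, and $\varphi_d=0$ outside the chart. Then
\[
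\frac2dJ_d(t\varphi_d)=\int_{\R^2}\Big[\frac{t^2}2|\nabla w_d|^2+a_p(\sqrt dz)\Big(\frac{t^2}2w_d^2-F(tw_d)\Big)\Big]dz .
\]
Here $w_d\to w$ in $W^{1,2}$, and $F(tw_d)\le C_Tw^2$ for $0\le t\le T$. By dominated convergence, the right side tends to $I(tw)$ uniformly on $[0,T]$. Choose $T$ with $I(Tw)<0$. Since $t^{-2}J_d(t\varphi_d)$ decreases in $t$, we have $J_d(t\varphi_d)<0$ for all $t\ge T$ when $d$ is small. Therefore
\begin{equation}\label{lim}
\frac2dM[\varphi_d]\to\max_{t\ge0}I(tw).
\end{equation}

The Gaussian $g=e^{-|z|^2/2}$ has $\int|\nabla g|^2=\int g^2=\pi$ and $\int g^4=\pi/2$. As $F(s)>s^4/4$ for $s>0$,
\[
I(tg)<\pi t^2-\frac\pi8t^4\le2\pi\qquad(t>0).
\]
So for $w=g$ there is $\beta<\pi$ with $M[\varphi_d]\le\beta d$ for all small $d$. For these $d$, Proposition \ref{exist} gives $m_d=\inf_XM\le\beta d$. Now \eqref{up} follows from \eqref{lim}, and the two bounds follow from \eqref{neh} and Lemma \ref{bound}.
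\end{proof}

\begin{lemma}\label{blow}
Let $d_k\to0$, and let $p_k\in\Sigma$ be a local maximum point of $u_k=u_{d_k}$. Along a subsequence, $v_k(z)=u_k(\Phi_{p_k}(\sqrt{d_k}z))$ converges in $C^2_{loc}(\R^2)$ to a bounded positive radial solution $w$ of \eqref{L}, which tends to $0$ at infinity and satisfies
\begin{equation}\label{Iw}
\max_{t\ge0}I(tw)=I(w)=\int_{\R^2}H(w)\,dz>0 .
\end{equation}
For each $R>0$, the following hold.

(a) For large $k$, $p_k$ is the only critical point of $u_k$ in $U(p_k,R\sqrt{d_k})$.

(b) $d_k^{-1}\int_{U(p_k,R\sqrt{d_k})}H(u_k)\to\int_{B_R}H(w)\,dz$.
\end{lemma}

\begin{proof}
By \eqref{chart} and Lemma \ref{upper}, on balls exhausting $\R^2$ we have
\[
-\Delta v_k=a_{p_k}(\sqrt{d_k}z)\,(f(v_k)-v_k),\qquad0<v_k\le K,
\]
and the $W^{1,2}$ norms of $v_k$ on these balls are bounded. The coefficients are uniformly Lipschitz and tend to $1$ locally uniformly. Interior $W^{2,q}$ and Schauder estimates give a subsequence converging in $C^2_{loc}$ to a solution $w$ of \eqref{L} with $0\le w\le K$. This yields (b).

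Since $\nabla v_k(0)=0$ and $\Delta v_k(0)\le0$, we have $\nabla w(0)=0$ and $w(0)\ge\sqrt{\log2}$. Thus $w>0$ by the strong maximum principle. Interior estimates bound $\nabla w$, and $w\in L^2$, so $w\to0$ at infinity. By Theorem A, $w$ is radial and its center is its only critical point. The center is therefore $0$. Testing \eqref{L} with $w$ gives $I'(w)w=0$, and \eqref{Iw} follows as in \eqref{neh}.

If $w(0)=\sqrt{\log2}$, then $f(w)\le w$ everywhere, and $w$ would be a nonconstant subharmonic function with an interior maximum. Hence $w(0)>\sqrt{\log 2}$, and $D^2w(0)=\frac12\Delta w(0)\,\mathrm{Id}$ is negative definite. So there is $\delta>0$ such that, for large $k$, $v_k$ is strictly concave on $B_\delta$ and has there no critical point other than $0$. On $\overline{B_R}\setminus B_\delta$ we have $\nabla w\ne0$, hence $\nabla v_k\ne0$ for large $k$. This proves (a).
\end{proof}

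\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
We claim that for small $d$, every positive ground state has only one local maximum point on $\Sigma$. Otherwise there are $d_k\to0$ and positive ground states $u_k$ with local maximum points $p_k\ne\tilde p_k$. Pass to a subsequence along which Lemma \ref{blow} holds at both points, with limits $w$ and $\tilde w$.

By (a), $\dist(p_k,\tilde p_k)/\sqrt{d_k}\to\infty$. So for each $R$ the sets $U(p_k,R\sqrt{d_k})$ and $U(\tilde p_k,R\sqrt{d_k})$ are eventually disjoint. Use \eqref{total} and (b), let $R\to\infty$, and apply \eqref{up} to $w$. In view of \eqref{Iw}, this gives
\[
I(w)+I(\tilde w)\le\liminf_{k\to\infty}\frac{2m_{d_k}}{d_k}\le I(w),
\]
which contradicts $I(\tilde w)>0$. The claim is proved.

Let $P_d$ be the maximum point of $u_d$ on the compact surface $\Sigma$. Then $\sigma(P_d)$ is also a maximum point, so $\sigma(P_d)=P_d$. That is, $P_d\in\partial\Omega$. Finally, a local maximum point relative to $\overline\Omega$ is a local maximum point of the even extension, so it equals $P_d$.
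\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Apply Lemma \ref{blow} at $P_d$. The boundary charts are smooth on the side of $\overline\Omega$, with uniform bounds. Hence on $\overline{\Omega_d}\cap\overline{B_R}$ the map $z\mapsto d^{-1/2}\Phi_{P_d}^{-1}(P_d+\sqrt dz)$ differs from a rotation by $O(\sqrt d)$ in $C^2$. As $w$ is radial, the stated convergence follows.

To see that $w$ is a ground state, let $\psi$ be any nonzero solution of \eqref{L}. It is bounded by elliptic regularity. Let $\psi^*$ be the Schwarz symmetrization of $|\psi|$. By \eqref{total}, Lemma \ref{blow}, \eqref{up} and the P\'olya--Szeg\H{o} inequality,
\[
I(w)\le\limsup_{d\to0}\frac{2m_d}d\le\max_{t\ge0}I(t\psi^*)\le\max_{t\ge0}I(t\psi)=I(\psi).
\]

(ii) With the convention $\sup\emptyset=0$, put
\[
S_d(r)=\sup\{u_d(p):p\in\Sigma,\ \dist(p,P_d)\ge r\sqrt d\}.
\]
There is $R_0$ such that $S_d(R_0)\le\frac12$ for all small $d$ and all $u_d$. If not, along some sequence $d\to0$ we have $u_d(x_d)>\frac12$ and $\dist(x_d,P_d)/\sqrt d\to\infty$. By Lemma \ref{blow}, along a subsequence $u_d<\frac12$ on $\partial U(P_d,R\sqrt d)$ for some fixed $R$. The maximum of $u_d$ over $\Sigma\setminus U(P_d,R\sqrt d)$ is then a second local maximum, which is impossible.

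Now let $r\ge R_0$ and $\dist(p,P_d)\ge(r+2)\sqrt d$. On $\overline{B_1}$ the function $v(z)=u_d(\Phi_p(\sqrt dz))$ satisfies $v\le S_d(r)\le\frac12$, and so
\[
\Delta v\ge\tfrac12(2-e^{1/4})v\ge\tfrac14v .
\]
The function $b(z)=S_d(r)(16+|z|^2)/17$ satisfies $\Delta b\le\frac14b$ in $B_1$ and $b\ge v$ on $\partial B_1$. The maximum principle gives $v(0)\le b(0)$. Thus
\[
S_d(r+2)\le\tfrac{16}{17}S_d(r)\qquad(r\ge R_0).
\]
Since $S_d\le K$ and $\dist(x,P_d)\ge|x-P_d|$ for $x\in\overline\Omega$, iteration proves (ii).
\end{proof}

\begin{remark}\label{rem}\normalfont
In \cite[Theorem 1.4]{CLZ} the shape of $u_d$ is described by means of a neighborhood $\Omega_d^{(\varepsilon)}$ of $P_d$ of diameter $O(\sqrt d)$. We read that statement as it is proved there: the diameter constant depends on $\varepsilon$, and the $C^2$ norm is taken in the stretched variable. It then follows from Theorem \ref{T3} on taking $\Omega_d^{(\varepsilon)}=\Omega\cap B_{R\sqrt d}(P_d)$ with $Ce^{-\mu R/2}\le\varepsilon$.

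To pass from subsequences to the whole family, \cite{CLZ} assumes that the positive radial ground state of \eqref{L} is unique. This uniqueness is the case $\lambda=\frac12$, $Q(x)=w(x/\sqrt2)$, of a recent theorem of Cassani, Zhang and Zhu \cite[Theorem 1.1]{CZZ} on $-\Delta Q+Q=\lambda Qe^{Q^2}$. With it, Theorem \ref{T3}(i) holds without passing to a subsequence. None of the proofs above uses it.
\end{remark}

\end{document}
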